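\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathfrak n}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Wu}{{\bf W}^{\uparrow}}
\newcommand{\Wd}{{\bf W}^{\downarrow}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rem}[lem]{Remark}

\title{\bf Unregularised Hastings--Levitov trees and radial Brownian webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hastings--Levitov process HL$(\alpha)$ grows a random tree from the unit disc by composing conformal slit maps. Each new slit has capacity $c$ divided by the $\alpha$-th power of the modulus of the derivative of the cluster map at the attachment point. This derivative is very singular, and for $\alpha>0$ the branching structure has only been studied after replacing it by a value taken far from the boundary. We treat the process with no regularisation, for all $\alpha\le(\log 1/c)^{-A}$, and we allow a bias of the same order in the attachment law. This range contains the whole transition of the branching structure, which takes place at $\alpha\asymp\sqrt c$. When $\alpha/\sqrt c$ has a finite limit, the set of all ancestral lines converges to the dual cylindric Brownian web, so that the tree is asymptotically a radial Brownian web. We also count the branches that survive beyond the time scale of the web. There is one if $\alpha\ll\sqrt c$, a random number whose mean is a theta function if $\alpha\sim a\sqrt c$, and $(\pi\sqrt{3/8}+o(1))\,\alpha^{1/2}c^{-1/4}$ if $\alpha\gg\sqrt c$. The proofs rest on a deterministic $L^1$ stability estimate for the boundary derivative of a long composition of slit maps.

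\smallskip\noindent
{\bf Keywords:} Brownian web, Hastings--Levitov model, aggregate Loewner evolution, random radial trees, weak convergence.\\
{\bf AMS classification:} Primary 60F17, 60D05. Secondary 30C35, 60K35, 82C24.
\end{abstract}

\section{Introduction}

Coalescing Brownian motions started from all points of the plane form the Brownian web \cite{Arratia,TW,FINR}, the scaling limit of many directed forests \cite{SSS}. For trees organised around a centre, Coupier, Marckert and Tran \cite{CMT} introduced the cylindric Brownian web (CBW) and its projections on the plane, the radial Brownian webs. They obtained global invariance principles for some forests built on an independent environment.

Laplacian growth provides radial trees in which every step depends on the entire past. In the model of Hastings and Levitov \cite{HL}, the cluster with $n$ particles is the complement of the image of a conformal map $\Phi_n$ defined outside the unit disc. The next particle is the image under $\Phi_n$ of a slit, placed at a uniform point $z$ of the circle, with capacity
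\begin{equation}\label{eq:intro}
c_{n+1}=c\,|\Phi_n'(z)|^{-\alpha}.
\end{equation}
For $\alpha=0$ the slits are i.i.d. Norris and Turner \cite{NT} proved in this case that, as $c\to0$, the flow of harmonic measure converges to coalescing Brownian motions on the circle. Chen, Li, Procaccia and Zong \cite{CLPZ} recently strengthened this to the convergence of the whole tree to the CBW.

For $\alpha>0$, the function $|\Phi_n'|$ in \eqref{eq:intro} vanishes at the tip of every earlier particle and is infinite at its base. It is therefore usual to regularise the model by evaluating $\Phi_n'$ away from the circle. Norris, Silvestri and Turner \cite{NST} proved convergence of the cluster to a disc, in the subcritical range, when the distance to the circle is much larger than the size $\sqrt c$ of a slit. The branching structure was studied by Johansson Viklund, Sola and Turner \cite{JST}, who asked how large $\alpha$ must be for several branches to survive. With a regularisation at distance much larger than $(\log 1/c)^{-1/2}$, they showed that the flow of harmonic measure has a transition at $\alpha\asymp\sqrt c$. They interpreted it as a change in the number of branches. To our knowledge, no scaling limit of the tree was known for the model \eqref{eq:intro} itself with $\alpha>0$.

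In this paper we establish the transition without any regularisation. We prove the convergence of the whole tree, in the Hausdorff topology on sets of paths, and the convergence of the actual number of surviving branches. The results hold for $\alpha$ up to a negative power of $\log(1/c)$, far beyond the critical window. They also cover the aggregate Loewner evolution of \cite{STV}, where the attachment point is biased by a power of $|\Phi_n'|$. A fixed $\alpha>0$ is not covered, and survival is understood up to a finite horizon; see Remark \ref{rem:end}.

The difficulty is that the trajectory of a boundary point is not a martingale. Its drift is of order $\alpha c$ at each step, and there are $c^{-3/2}$ steps, so absolute bounds already fail in the critical window. The main idea is to compare two clusters in the frame of the moving point, and in $L^1$ rather than pointwise. We show that $\log|\Phi_n'|$ agrees, outside a set of tiny measure, with a function whose variation on each arc of length $\sqrt c$ is at most a power of $\log(1/c)$. This gives a linear stability estimate with only logarithmic losses. It follows that one particle has a small total influence on all later drifts, and that the drifts cancel as independent variables would.

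Section \ref{sec:model} recalls the CBW, defines the model and states the results. Section \ref{sec:det} contains the deterministic estimates on slit maps. They are used in Section \ref{sec:drift} to control the drift. In Section \ref{sec:conv} we prove a coalescence time estimate and deduce the two theorems.

\section{Cylindric Brownian web and Hastings--Levitov tree}\label{sec:model}

\subsection{The cylindric Brownian web}

Let $\T=\R/2\pi\Z$. We denote by $(\Wu,\Wd)$ the double CBW on $\T\times\R$; see \cite[Theorems 2.3 and 2.4]{CMT}, where the circle has length $1$, and \cite[Section 2]{SSS}. We use the following standard properties. Finitely many paths of $\Wu$ are coalescing standard Brownian motions on $\T$. The dual web $\Wd$ runs backward in time and is determined by $\Wu$. Each web has a.s.\ a single path from a given point, and is the closure of its paths started from a given countable dense set. Dual paths that meet after their starting times coalesce, and a terminal portion of a dual path is a dual path.

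For $s<t$, let $\Xi(s,t)$ be the set of positions at time $s$ of the dual paths started at time $t$ or later. An arc $[x,x']$ taken at time $s$ \emph{collapses} when the lifts to $\R$ of the forward paths from $(x,s)$ and $(x',s)$ meet. By duality, for a given arc and given times, a.s.
\begin{equation}\label{eq:dualW}
[x,x']\text{ has not collapsed by time }t\iff [x,x']\cap\Xi(s,t)\neq\emptyset .
\end{equation}
The length of the arc is a Brownian motion of variance $2$, absorbed at $0$ and $2\pi$. If it starts from $d$ at time $0$, the event \eqref{eq:dualW} has probability
$\frac d{2\pi}+\sum_{j\ge1}\frac{2}{j\pi}\sin(jd/2)e^{-j^2t/4}$.
Summing over finer and finer partitions of $\T$ gives
\begin{equation}\label{eq:theta}
\E\,\#\Xi(0,t)=\Theta(t):=\sum_{j\in\Z}e^{-j^2t/4},\qquad\text{and}\quad \Theta(t)\sim\frac{2\pi}{\sqrt{\pi t}}\ \text{ as }t\to0 .
\end{equation}

The distance between two continuous paths $\mathsf p:[0,t]\to\T$ and $\mathsf p':[0,t']\to\T$ is
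$|t-t'|\vee\sup_s d_\T(\mathsf p(s\wedge t),\mathsf p'(s\wedge t'))$.
Compact sets of paths carry the associated Hausdorff distance. We write $\Wd_{[0,T]}$ for the set of dual paths started at a time in $[0,T]$ and stopped at time $0$.

\subsection{The Hastings--Levitov tree}

For $s>0$, let $f_s$ be the conformal map from $\{|z|>1\}$ onto the same domain minus a radial slit attached at $1$, normalised by $f_s(z)\sim e^sz$ at infinity. Given angles $\theta_k$ (measured clockwise) and capacities $c_k$, set
\[
\Phi_0(z)=z,\qquad \Phi_k(z)=\Phi_{k-1}\big(e^{-i\theta_k}f_{c_k}(e^{i\theta_k}z)\big),\qquad \Lambda_k=c_1+\dots+c_k .
\]
The model has three parameters $c>0$, $\alpha\ge0$ and $\eta\in(-1,1)$. Given the $\sigma$-field $\F_n$ of the first $n$ steps,
\begin{equation}\label{eq:model}
\theta_{n+1}\text{ has density proportional to }|\Phi_n'(e^{-i\theta})|^{-\eta},\qquad
c_{n+1}=c\,|\Phi_n'(e^{-i\theta_{n+1}})|^{-\alpha}.
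\end{equation}
This makes sense because, on the circle, $|\Phi_n'|$ a.s.\ has finitely many singularities, of orders $1$ and $-1/2$. The case $\eta=0$ is HL$(\alpha)$. The $k$-th particle is attached at $\Phi_{k-1}(e^{-i\theta_k})$, which lies on the unit circle or on an earlier particle, its \emph{parent}. Its tip is $\Phi_k(e^{-i\theta_k})$. A \emph{branch} consists of a particle attached to the circle and all its descendants.

We pass to the cylinder by writing $z=e^{-iw}$ with $\im w\ge0$. Then $f_s$ becomes the map $\phi_s$ given by
\begin{equation}\label{eq:phi}
\cos(\phi_s(w)/2)=e^{s/2}\cos(w/2),\qquad \partial_s\phi_s=-\cot(\phi_s/2),\qquad \phi_{s+t}=\phi_s\circ\phi_t .
\end{equation}
Put $\varphi_k(w)=\theta_k+\phi_{c_k}(w-\theta_k)$ and $\varphi_{l,n}=\varphi_{l+1}\circ\dots\circ\varphi_n$. The map $\varphi_k$ sends an arc $I_k$ centred at $\theta_k$ onto a vertical slit, and the rest of $\T$ into $\T$. Thus $\varphi_k^*=\re\varphi_k$ is a continuous monotone map of $\T$, equal to $\theta_k$ on $I_k$. For $m<k$, let
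\[
Y_k(m)=\varphi^*_{m+1}\circ\dots\circ\varphi^*_{k-1}(\theta_k).
\]
This is the conformal coordinate of the point at which the chain of ancestors of particle $k$ reaches the cluster of time $m$. In particular $Y_k(0)$ is the root of its branch. These are the root paths of \cite{CLPZ}.

\subsection{Convergence to the CBW and number of branches}

Throughout, $c\to0$, the parameters $\alpha$ and $\eta$ may depend on $c$, and $L=\log(1/c)$. Our only assumption is
\begin{equation}\label{eq:H}
\alpha+|\eta|\le \eps:=L^{-A},
\end{equation}
where $A$ is a sufficiently large absolute constant. Define the horizon $N$, the reference capacities of \cite{JST}, and the clock of the web by
\[
N=\Big\lfloor \min\Big(\frac1{c^{2}},\frac L{\alpha c}\Big)\Big\rfloor,\qquad
c_k^*=\frac c{1+\alpha c(k-1)},\qquad
\tau_n=\frac{16}{3\pi}\sum_{k\le n}(c_k^*)^{3/2}.
\]
For $\alpha>0$ we have $\tau_n\sim\frac{32\sqrt c}{3\pi\alpha}\big(1-(1+\alpha cn)^{-1/2}\big)$. Hence $\tau_{\lfloor N/2\rfloor}\to\infty$ if $\alpha/\sqrt c\to0$. If $\alpha/\sqrt c$ is bounded below, then $\tau_{\lfloor N/2\rfloor}\sim\tau_\infty\sim 32\sqrt c/(3\pi\alpha)$. So the horizon exhausts the clock.

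The \emph{ancestral line} of particle $k$ is the linear interpolation of $\tau_m\mapsto Y_k(m)$, $0\le m<k$. Let $\mathcal T_n$ be the set of ancestral lines of the first $n$ particles.

\begin{theo}\label{theo:web}
Assume \eqref{eq:H}. If $n=n(c)\le N$ and $\tau_n\to T\in(0,\infty)$, then $\mathcal T_n$ converges in distribution to $\Wd_{[0,T]}$.
\end{theo}

When $\alpha/\sqrt c\to a\in[0,\infty)$, every finite $T\le 32/(3\pi a)$ is allowed. Next, let $B_n$ be the number of branches that receive a particle between times $n+1$ and $N$.

\begin{theo}\label{theo:count}
Assume \eqref{eq:H}, and let $n\le N/2$ satisfy $\tau_n\ge c^{2/3}$. Then $\E B_n\sim\Theta(\tau_n)$. If $\tau_n\to T\in(0,\infty)$, then $B_n$ converges in distribution to $\#\Xi(0,T)$. If $\tau_n\to0$ or $\tau_n\to\infty$, then $B_n/\Theta(\tau_n)\to1$ in probability. In particular, for $B=B_{\lfloor N/2\rfloor}$:
\begin{itemize}
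\item[$(i)$] if $\alpha/\sqrt c\to0$, then $\P(B=1)\to1$;
\item[$(ii)$] if $\alpha/\sqrt c\to a\in(0,\infty)$, then $B$ converges in distribution to $\#\Xi(0,\frac{32}{3\pi a})$, and $\E B\to\sum_{j\in\Z}e^{-8j^2/(3\pi a)}$;
\item[$(iii)$] if $\alpha/\sqrt c\to\infty$, then $\alpha^{-1/2}c^{1/4}B\to\pi\sqrt{3/8}$ in probability and in mean.
\end{itemize}
\end{theo}

The last statement locates the particles in the plane. Set $\sigma=e^{-L^2}$.

\begin{pro}\label{pro:disc}
Assume \eqref{eq:H}. With probability tending to $1$, the following holds for all $k\le N$. We have $|c_k/c_k^*-1|\le 1/L$, and $|\Phi_k(z)/(e^{\Lambda_k}z)-1|\le3/L$ for all $|z|\ge e^\sigma$ and for $z=e^{-i\theta_k}$.
\end{pro}

Send the plane to the cylinder by $re^{-ix}\mapsto(x,H(r))$, where $H(r)=\frac{16\sqrt c}{3\pi}\int_1^r s^{-1-\alpha/2}ds$. In the setting of Theorem \ref{theo:web}, Proposition \ref{pro:disc} shows that the tip of particle $j$ is sent to $(\theta_j,\tau_j)+o(1)$. Moreover $Y_k(j-1)=\theta_j$ for every ancestor $j$ of $k$, and consecutive ancestors are close in the clock $\tau$ (Section \ref{sec:count}, Step 1). Theorem \ref{theo:web} is therefore a global invariance principle for the planar tree. Its limit is the radial Brownian web of \cite[Section 2.4.2]{CMT} with winding function $H$.

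\section{Elements on compositions of slit maps}\label{sec:det}

Let $\delta=\sqrt c$. The letters $C$ and $\kappa$ denote positive absolute constants, \emph{which never depend on $A$}. We write $X\lesssim Y$ when $X\le L^CY$ for $c$ small enough. The constant $A$ is chosen last, so that $\eps$ beats each of the finitely many powers of $L$ that appear. A quantity, a set or an event is \emph{negligible} if its value, measure or probability is $O(e^{-\kappa L^2})$. Such quantities are denoted by $\nn$. Note that $N\le c^{-2}$, and that $c\lesssim c_k^*\le c$ for $k\le N$.

Put $\|w\|=\min(1,\operatorname{dist}(w,2\pi\Z))$ and
\[
\omega(w)=\frac1{\delta+\|w\|}\ \ge\ \frac12 .
\]
Integrals are over $\T$ unless stated otherwise. We have $\omega(w)\lesssim\omega(w')$ when $|w-w'|\lesssim\delta$, and
\begin{equation}\label{eq:omega}
\int\omega\lesssim1,\qquad \int\omega^2\le \frac C\delta,\qquad \int\omega(x-\xi)\,\omega(x)\,dx\lesssim\omega(\xi).
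\end{equation}

\subsection{Orbits}

The following facts are read off \eqref{eq:phi}, for $s\le2c$. The map $\phi_s$ sends the arc $[-x_s,x_s]$, where $x_s\sim2\sqrt s$, onto the slit, with $\im\phi_s(x)\sim\sqrt{x_s^2-x^2}$. We have
\begin{equation}\label{eq:slit}
|\phi_s(w)-w|\le \frac{Cs}{\sqrt s+\|w\|}\le Cc\,\omega(w),\qquad
|\phi_s'(x)|^2=\frac{e^s}{|1-(e^s-1)\cot^2(x/2)|}\quad(x\in\T).
\end{equation}
In particular $\phi_s'\ge e^{s/2}$ off the arc. The inverse map on the circle is $\gamma_s(x)=2\arccos(e^{-s/2}\cos(x/2))$ for $x\in[0,2\pi)$. The displacement $\chi_s(x)=\gamma_s(x)-x$, extended periodically, is odd away from $0$, and
\begin{equation}\label{eq:chi}
|\chi_s|\le Cc\,\omega,\qquad |\partial_s\chi_s(x)|\le\frac C{\sqrt s+\|x\|},\qquad
\partial_s\log\gamma_s'=-\frac1{2\sin^2(\gamma_s/2)} .
\end{equation}
Let $\Gamma_{l,n}$ be the composition of the maps $x\mapsto x+\chi_{c_k}(x-\theta_k)$, applied in the order $k=l+1,\dots,n$. This is the flow of harmonic measure. It is increasing, it has finitely many jumps, and $\Gamma_{l,n}'\le1$ elsewhere.

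Set $\ell=\lfloor1/(L\delta)\rfloor$ and $R=L^3\delta$. A \emph{block} is a set of $\ell$ consecutive indices. A sequence $(\theta_k,c_k)_{k\le N}$ is \emph{good} if
\begin{itemize}
\item[(G1)] $|c_k/c_k^*-1|\le1/L$ for all $k$;
\item[(G2)] every arc of length $R$ contains between $L^2/10$ and $L^2$ of the angles of every block.
\end{itemize}
Cutting $\T$ into arcs of length $R$, we get for every block and every $x\in\T$
\begin{equation}\label{eq:block}
\sum c\,\omega(x-\theta_k)\le CL^2\delta,\qquad \sum c\,\omega(x-\theta_k)^2\le CL^2 .
\end{equation}
The \emph{orbit} of $w$ from time $n$ is the sequence $\varphi_{k,n}(w)$, $k=n,n-1,\dots,0$. Its height is non-decreasing.

\begin{lem}\label{lem:orbit}
There is an integer $t_0$, with $\ell\le t_0\lesssim1/\delta$, such that every good sequence has the following properties for $l\le n\le N$.
\begin{itemize}
\item[$(a)$] If $|z_k-z_{k-1}|\le Cc\,\omega(z_k-\theta_k)$ for $l<k\le n$, then $|z_n-z_l|\le R$ when $n-l\le\ell$, and $|z_n-z_l|\lesssim\delta+c(n-l)$ in general.
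\item[$(b)$] If $\im w\ge\sigma$ and $n-l\ge t_0$, then $\im\varphi_{l,n}(w)\gtrsim c(n-l)$.
\item[$(c)$] If $n-l\ge t_0$, then $\Gamma_{l,n}'\le\sigma$. The set of $x\in\T$ whose orbit from time $n$ stays in $\T$ for $t_0$ steps, or leaves $\T$ at a height smaller than $\sigma$, is negligible.
\end{itemize}
\end{lem}

Steps have size at most $C\delta$, so $z_k$ may be replaced by $z_{k-1}$ inside $\omega$. Thus $(a)$ applies to orbits, to the iterates of the $\varphi_k^*$, and to the flow $\Gamma$.

\begin{proof}
$(a)$ Follow the sequence within a block, up to the first time it is at distance more than $R$ from $z_l$. At most $CL^2$ angles lie within $4R$ of $\re z_l$, and each causes a step of size at most $C\delta$. For the other angles, $\omega(z_k-\theta_k)\le C\omega(\re z_l-\theta_k)$. By \eqref{eq:block} the total displacement is at most $CL^2\delta<R$, so this first time does not occur. Then add up over blocks.

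$(b)$ When $\phi_s=x+iy$, we have $\partial_s\im\phi_s=\sinh y/(\cosh y-\cos x)$. Suppose that the orbit enters a block at height $y\le1$. At least $\kappa(y\vee R)/R$ angles of the block lie within $y\vee R$ of its abscissa. By $(a)$, each of them raises the height by $\gtrsim cy/(y\vee R)^2$. If $y\ge1$, every step raises it by $\gtrsim c$. In both cases the block raises the height by $\gtrsim y\wedge\delta$. The height therefore reaches $\delta$ after $L^C$ blocks, and grows by $\gtrsim\delta$ in each later block.

$(c)$ By $(a)$ and (G2), a trajectory of $\Gamma$ is within $2R$ of the current angle at least once in each block. By \eqref{eq:chi}, each block multiplies $\Gamma'$ by at most $\exp(-L^{-C})$. So $\Gamma'_{l,n}\le\sigma$ after enlarging $t_0$. The points whose orbit stays in $\T$ for $t_0$ steps form the set $\Gamma_{n-t_0,n}(\T)$, up to finitely many points, and its measure is at most $2\pi\sigma$. Finally, the part of $I_k$ sent below height $\sigma$ has measure at most $\sigma$, and $\Gamma_{k,n}$ does not increase the measure of a set.
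\end{proof}

\subsection{The derivative on the boundary}

Let $u_n(w)=\log|\Phi_n'(e^{-iw})|-\Lambda_n$. By the chain rule $u_0=0$ and $u_k=\mathcal A_{c_k,\theta_k}u_{k-1}$, where
\[
\mathcal A_{s,\xi}u(w)=u\big(\xi+\phi_s(w-\xi)\big)+b_s(w-\xi),\qquad
b_s(w)=\log|\phi_s'(w)|+\im(\phi_s(w)-w)-s .
\]
We have $\mathcal A_{s+t,\xi}=\mathcal A_{t,\xi}\mathcal A_{s,\xi}$. With $\zeta=\phi_s(w)$, \eqref{eq:phi} gives
\begin{equation}\label{eq:db}
|\partial_sb_s(w)|=\Big|\re\frac1{2\sin^2(\zeta/2)}-\im\cot(\zeta/2)-1\Big|\le\frac C{\operatorname{dist}(\zeta,2\pi\Z)^2}.
\end{equation}

We use two classical facts \cite{Duren}. The first is L\"owner's distortion theorem for univalent maps of the exterior disc, which reads $|u_n(x+iy)|\le-\log(1-e^{-2y})$. Since $u_n$ is harmonic, it follows that
\begin{equation}\label{eq:koebe}
|u_n(x+iy)|\lesssim1,\qquad |\nabla u_n(x+iy)|\lesssim1/y\qquad\text{for }y\ge\sigma .
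\end{equation}
The second is Littlewood's subordination principle. Let $P_w$ be the Poisson kernel of the half-cylinder, $P_{i\infty}$ being the uniform density. Let $D$ be the Poisson integral of a function in $L^p(\T)$, $p\ge1$, and let $\psi$ be a composition of slit maps and real translations. Then $D\circ\psi$ is again such a Poisson integral, and
\begin{equation}\label{eq:sub}
\int|D\circ\psi|^p\,P_w\le\int|D|^p\,P_{\psi(w)} .
\end{equation}
The function $b_s$ is the Poisson integral of its boundary values, and $\|b_s\|_2\le C$. So \eqref{eq:sub} applies, with $p=1$ or $2$, to all the harmonic functions below.

\begin{lem}\label{lem:BV}
For a good sequence and $n\le N$, we have $\int e^{|u_n|/4}\le CN$. Moreover there is a function $g$ on $\T$, equal to $u_n$ outside a negligible set, such that $\sup|g|\lesssim1$ and the total variation of $g$ on every arc of length $\delta$ is $\lesssim1$. In particular $\|u_n\|_2\lesssim1$ and $\|u_n-g\|_1$ is negligible.
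\end{lem}

\begin{proof}
Suppose that the orbit of $x\in\T$ leaves $\T$ through the slit $m$, with $m=0$ if it never leaves. Then
\[
u_n(x)=u_m(\varphi_{m,n}(x))+\log\varphi_{m,n}'(x)-(\Lambda_n-\Lambda_m),
\]
and $0\le\Lambda_n-\Lambda_m\le2\log\varphi'_{m,n}(x)$ by \eqref{eq:slit}. Hence $e^{|u_n|/4}\le e^{|u_m\circ\varphi_{m,n}|/4}\varphi'_{m,n}$ at $x$. A change of variables gives
\[
\int e^{|u_n|/4}\le2\pi+\sum_{m=1}^n\int_{I_m}e^{|u_m|/4}.
\]
At $\theta_m+x\in I_m$, put $s=c_m$ and $y=\im\phi_s(x)\ge\kappa(x_s-|x|)$. Since $|\phi_s'(x)|\asymp|x|/y$, L\"owner's bound gives $e^{|u_m|}\le C/(|x|y^2)$. Each integral over $I_m$ is thus at most $C$, which proves the first claim.

Let $\bar b_k$ be the function $b_{c_k}(\cdot-\theta_k)$ on $\T$, with the term $\log|\phi'|$ truncated at $\pm L^3$. By \eqref{eq:slit}, the truncation acts on a negligible set, and $\bar b_k$ is a sum of two functions with a bounded number of intervals of monotonicity. On an arc of length $\lesssim\delta$ containing $x$, its supremum and its variation are both $\lesssim c\,\omega(x-\theta_k)^2$. Put $m=(n-t_0)_+$ and $g_m=0$. For $m<k\le n$, define
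\[
g_k(x)=\bar b_k(x)+
\begin{cases}
g_{k-1}(\varphi_k(x))&\text{if }x\notin I_k,\\
u_{k-1}\big(\theta_k+i(\sigma\vee\im\varphi_k(x))\big)&\text{if }x\in I_k .
\end{cases}
\]
We take $g=g_n$. It equals $u_n$ outside the set of Lemma \ref{lem:orbit}$(c)$ and the images under the $\Gamma_{k,n}$ of the truncation sets. All these sets are negligible.

An orbit moves by $\lesssim\delta$ in $t_0$ steps. So \eqref{eq:block} and \eqref{eq:koebe} give $\sup|g_k|\lesssim1$ for every $k$.

Let $J_n$ be an arc of length $\delta$, and let $J_{k-1}=\varphi_k^*(J_k)$. All these arcs stay within distance $\lesssim\delta$ of a fixed $x\in J_n$. The variation of $g_k$ on $J_k$ is at most that of $g_{k-1}$ on $J_{k-1}$, plus that of $\bar b_k$ on $J_k$, plus an extra term when $I_k$ meets $J_k$. This extra term consists of two jumps and twice the variation of $u_{k-1}$ along the slit above height $\sigma$. It is $\lesssim1$ by \eqref{eq:koebe}, and by (G2) it occurs for $\lesssim1$ values of $k$. Summing over $k$ with \eqref{eq:block} bounds the variation of $g$. The last assertion follows from the Jensen and Cauchy--Schwarz inequalities.
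\end{proof}

\subsection{Stability in a moving frame}

The \emph{tagged path} from $(x,m)$ is defined by $X_k=x$ for $k\le m$ and $X_k=\Gamma_{m,k}(x)$ for $k>m$. We look at the cluster from this path, and set
\[
\xi_k=\theta_k-X_{k-1},\qquad \rho_k=X_k-X_{k-1}={\bf 1}_{k>m}\,\chi_{c_k}(-\xi_k),\qquad U_k(w)=u_k(w+X_k).
\]
Then $U_k(w)=(\mathcal A_{c_k,\xi_k}U_{k-1})(w+\rho_k)$. Consider a second sequence, tagged from the same $(x,m)$, whose variables carry a tilde. The discrepancy at step $k$ is
\[
Z_k=\omega(\xi_k)\,|\log(c_k/\tilde c_k)|\ \text{ if }\xi_k=\tilde\xi_k,\qquad
Z_k=\omega(\xi_k)+\omega(\tilde\xi_k)\ \text{ otherwise.}
\]

\begin{pro}\label{pro:stab}
If both sequences are good, then for all $n\le N$,
\[
\int|U_n-\tilde U_n|\,\omega\ \lesssim\ \sum_{l\le n}\frac{Z_l}{n+1-l}+\nn .
\]
\end{pro}

\begin{proof}
{\bf Step 1: Decomposition.} By induction, $U_n-\tilde U_n=\sum_{l\le n}D_l\circ\psi_{l,n}$, where
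\[
D_l=(\mathcal A_{c_l,\xi_l}U_{l-1})(\cdot+\rho_l)-(\mathcal A_{\tilde c_l,\tilde\xi_l}U_{l-1})(\cdot+\tilde\rho_l),\qquad
\psi_{l,n}=\tilde\varphi_{l,n}(\cdot+\tilde X_n)-\tilde X_l .
\]
By Lemma \ref{lem:orbit}$(a)$, $|\psi_{l,n}(w)-w|\lesssim\delta+c(n-l)$. By \eqref{eq:chi}, $|\rho_l-\tilde\rho_l|\lesssim cZ_l$. Up to signs, and to translations by at most $C\delta$ which do not affect the bounds below, $D_l$ is a sum of at most three functions $D$ of the following types:
\begin{itemize}
\item[(I)] $D=U_l(\cdot+\rho)-U_l$, with $|\rho|\lesssim cZ_l\lesssim\delta$;
\item[(II)] $D=\mathcal A_{s+\Delta,\xi}U_{l-1}-\mathcal A_{s,\xi}U_{l-1}$, with $\Delta\,\omega(\xi)\le CcZ_l$.
\end{itemize}
If $\xi_l=\tilde\xi_l$, there is one term (II), with $s=c_l\wedge\tilde c_l$ and $\Delta=|c_l-\tilde c_l|\le s/100$. Otherwise there are two, with $s=0$ and $(\Delta,\xi)=(c_l,\xi_l)$ or $(\tilde c_l,\tilde\xi_l)$. It suffices to show that
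\begin{equation}\label{eq:goal}
\int|D\circ\psi_{l,n}|\,\omega\lesssim \frac{Z_l}{n+1-l}+\nn .
\end{equation}

\noindent{\bf Step 2: Bounds in the interior.} If $\phi_t(z-\xi)$ has height at least $y\gtrsim\delta$, then \eqref{eq:phi}, \eqref{eq:db} and \eqref{eq:koebe} give
\begin{equation}\label{eq:dA}
|\partial_t\mathcal A_{t,\xi}U_{l-1}(z)|\lesssim\omega(z-\xi)/y .
\end{equation}
Hence, when $y=\im z\gtrsim\delta$,
\begin{equation}\label{eq:int}
|D(z)|\lesssim|\rho|/y\ \text{ for type (I)},\qquad |D(z)|\lesssim\Delta\,\omega(z-\xi)/y\ \text{ for type (II)}.
\end{equation}

\noindent{\bf Step 3: Bounds on the boundary.} We claim that
\begin{equation}\label{eq:bdy}
\int|D|\,\omega\lesssim\delta Z_l+\nn .
\end{equation}
Let $V$ be a function satisfying the conclusion of Lemma \ref{lem:BV}, and let $J$ be an arc of length at most $\delta$. Let $\psi$ be a real map on $J$, with $\psi'\ge1$, which moves points by at most $d\lesssim\delta$. Then
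\begin{equation}\label{eq:transl}
\int_J|V\circ\psi-V|\lesssim d+\nn .
\end{equation}
Indeed, replacing $V$ by its approximation $g$ has a negligible cost, and $|g(\psi(x))-g(x)|$ is at most the variation of $g$ on $[x-d,x+d]$. For type (I), we sum \eqref{eq:transl} over a partition of $\T$ and obtain $\int|D|\omega\lesssim|\rho|/\delta+\nn$. This is \eqref{eq:bdy}.

For type (II), let $V=\mathcal A_{s,\xi}U_{l-1}$. Lemma \ref{lem:BV} applies to $V$: either $V=U_{l-1}$, or $V$ comes from the first sequence with $c_l$ replaced by $s$, which is still good. We have $D=\mathcal A_{\Delta,\xi}V-V$. Put $r=\max(10\sqrt\Delta,\sqrt s)$, so that $\delta\lesssim r\le C\delta$.

On $\{\|x-\xi\|\ge r\}$, the map $x\mapsto\xi+\phi_\Delta(x-\xi)$ is real, has derivative at least $1$, and moves $x$ by $\lesssim\Delta\,\omega(x-\xi)$. Also $|b_\Delta(x-\xi)|\lesssim\Delta\,\omega(x-\xi)^2\le\Delta\,\omega(x-\xi)/\delta$ there. By \eqref{eq:transl} and \eqref{eq:omega}, this region contributes
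\[
\lesssim\frac\Delta\delta\int\omega(x-\xi)\,\omega(x)\,dx+\nn\lesssim\frac\Delta\delta\,\omega(\xi)+\nn .
\]
On the remaining arc $\omega(x)\le C\omega(\xi)$, so we need the integral of $|D|$ there to be $\lesssim\Delta/\delta$. There are two cases.
\begin{itemize}
\item If $s>0$, then $r=\sqrt s$, and $\im\phi_t(x-\xi)\ge\sqrt s$ on this arc for $t\ge s$. So $|D|\lesssim\Delta/c$ a.e.\ by \eqref{eq:dA}.
\item If $s=0$, then $\Delta/\delta\gtrsim\delta$, and we bound the three terms of $D$ separately. The integral of $|b_\Delta|$ is at most $C\delta$ by \eqref{eq:slit}. Lemma \ref{lem:BV} gives $\int|V|P_w\lesssim1$ whenever $\im w\ge\delta$. By \eqref{eq:sub} with $w=\xi+i\delta$, the two other terms have integral $\lesssim\delta$ on the arc.
\end{itemize}
This proves \eqref{eq:bdy}.

\smallskip\noindent{\bf Step 4: Short delays.} Suppose that $n-l\le2t_0$. For $y\ge\delta$, the point $\psi_{l,n}(iy)$ has height at least $y$ and lies within $\lesssim y$ of $iy$. So $P_{\psi_{l,n}(iy)}\lesssim P_{iy}$ by Harnack's inequality. On $\T$ we have $\omega\asymp\int_\delta^2P_{iy}\,dy/y$. Hence \eqref{eq:sub} gives $\int|D\circ\psi_{l,n}|\omega\lesssim\int|D|\omega$. Since $\delta\lesssim1/(n+1-l)$, \eqref{eq:goal} follows from \eqref{eq:bdy}.

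\smallskip\noindent{\bf Step 5: Long delays.} Suppose that $n-l>2t_0$. By Lemma \ref{lem:orbit}, for $x$ outside a negligible set, $z=\psi_{l,n}(x)$ has height $y\gtrsim c(n-l)\gtrsim\delta$. Also $|z-x|\lesssim y$, and therefore $\omega(z-\xi)\lesssim\omega(x-\xi)$. By \eqref{eq:int} and \eqref{eq:omega}, these points contribute $\lesssim Z_l/(n-l)$. The exceptional set has a negligible contribution by the Cauchy--Schwarz inequality, because $\|D\circ\psi_{l,n}\|_2\le\|D\|_2\lesssim1$.
\end{proof}

\section{The drift of a tagged path}\label{sec:drift}

\subsection{A truncated model}

Let $C_0$ be such that $\sup|g|\le L^{C_0}$ in Lemma \ref{lem:BV}. Denote by $[u]$ the truncation of $u$ at $\pm L^{C_0}$. In the \emph{truncated model}, $\theta_{n+1}$ has density proportional to $e^{-\eta[u_n]}$, and
\[
c_{n+1}=c\exp\big(-\alpha\Lambda_n-\alpha[u_n](\theta_{n+1})\big).
\]
Its law is invariant under rotations and reflections. We have $e^{\alpha\Lambda_{n+1}}-e^{\alpha\Lambda_n}=\alpha c\,(1+O(\eps L^{C_0}))$. Consequently, for every realisation,
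\begin{equation}\label{eq:near}
c_k=c_k^*\big(1+O(\eps L^{C_0})\big),\qquad \text{and }\theta_k\text{ has conditional density }\frac{1+O(\eps L^{C_0})}{2\pi}.
\end{equation}
So (G1) holds. The number of angles of a block in a given arc of length $R$ lies stochastically between two binomial variables of mean $(1+o(1))L^2/2\pi$. Chernoff's bound, applied to arcs with endpoints on a grid of mesh about $R/100$, shows that (G2) fails with negligible probability.

Given the first $n$ steps, the total variation distance between the next step of this model and that of \eqref{eq:model} is at most $C\int_{\{|u_n|>L^{C_0}\}}e^{|\eta u_n|}$. For a good sequence this is negligible, by Lemma \ref{lem:BV} and the Cauchy--Schwarz inequality. Taking expectations and summing over $n$, we see that the two models can be coupled so as to agree up to time $N$ outside a negligible event. As $B_n\le N$, it suffices to prove all our results for the truncated model. \emph{We work with it from now on.}

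\subsection{Cancellation of the drift}

Fix a tagged path from $(x,m)$. Let $p_k$ be the conditional density of $\xi_k$ given $\F_{k-1}$, and let $c_k(\xi)$ be the value of $c_k$ when $\xi_k=\xi$. For $k>m$, the drift is
\begin{equation}\label{eq:v}
v_k=\E(\rho_k\mid\F_{k-1})=\int\chi_{c_k(\xi)}(-\xi)\,p_k(\xi)\,d\xi .
\end{equation}
It would vanish with the capacity $c_k^*$ and the uniform density. So \eqref{eq:chi} and \eqref{eq:near} give
\begin{equation}\label{eq:vtriv}
|v_k|\lesssim\eps c .
\end{equation}

\begin{pro}\label{pro:drift}
Outside a negligible event, for all $m\le n_1<n_2\le N$,
\[
\Big|\sum_{n_1<k\le n_2}v_k\Big|\lesssim\eps\sqrt{\tau_{n_2}-\tau_{n_1}} .
\]
The bound and the exceptional probability are uniform in $(x,m)$.
\end{pro}

\begin{proof}
By a union bound we may fix $n_1$ and $n_2$. Call the sum $F$, and put $n_0=n_2-n_1$. We must show that $|F|\lesssim\eps c^{3/4}\sqrt{n_0}$. For $n_0\le1/\delta$ this follows from \eqref{eq:vtriv}, so assume $n_0>1/\delta$. By reflection about $x$, $\E F=0$. Hence $F=\sum_{j<n_2}\mu_j$, where $\mu_j=\E(F\mid\F_j)-\E(F\mid\F_{j-1})$.

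\smallskip\noindent{\bf Step 1: A coupling.} Fix $j$. Take two copies of the model that agree up to time $j-1$, with $\xi_j$ and $\tilde\xi_j$ conditionally independent. At each later step, couple $\xi_k$ and $\tilde\xi_k$ maximally. Then $\mu_j=\E(F-\tilde F\mid\F_j)$. Write $\E'$ for the expectation given both copies up to time $j$, and set
\[
e_n=\int\big|[U_n]-[\tilde U_n]\big|\,\omega,\qquad
y_k=\int\Big(\Big|\log\frac{c_k(\xi)}{\tilde c_k(\xi)}\Big|+|p_k(\xi)-\tilde p_k(\xi)|\Big)\,\omega(\xi)\,d\xi .
\]
For $k>j$, \eqref{eq:chi}, \eqref{eq:v} and the definition of the maximal coupling give
\begin{equation}\label{eq:y}
|v_k-\tilde v_k|\lesssim c\,y_k,\qquad \E'Z_k\le C\,\E'y_k .
\end{equation}
The definition of the truncated model gives
\[
\int|p_{n+1}-\tilde p_{n+1}|\,\omega\lesssim\eps e_n,\qquad y_{n+1}\lesssim\eps e_n+\alpha|\Lambda_n-\tilde\Lambda_n| .
\]

\noindent{\bf Step 2: The total capacity.} For $0\le b\le 2c$, the map $\Lambda\mapsto\Lambda+be^{-\alpha\Lambda}$ is $1$-Lipschitz on $\R_+$. Therefore
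\[
|\Lambda_n-\tilde\Lambda_n|\le2\alpha c\sum_{l=j}^n\big|[U_{l-1}](\xi_l)-[\tilde U_{l-1}](\tilde\xi_l)\big| .
\]
The term $l=j$ is $\lesssim Z_j$. For $l>j$, distinguishing whether $\xi_l=\tilde\xi_l$ or not, the term has $\E'$-expectation $\lesssim\E'e_{l-1}$. Since $\alpha c\le L/N$, we obtain for $n\ge j$
\begin{equation}\label{eq:rec1}
\E'y_{n+1}\lesssim\eps\Big(\E'e_n+\frac1N\Big(Z_j+\sum_{j\le l<n}\E'e_l\Big)\Big).
\end{equation}

\noindent{\bf Step 3: Closing the inequalities.} Proposition \ref{pro:stab} and \eqref{eq:y} give
\begin{equation}\label{eq:rec2}
\E'e_n\lesssim\frac{Z_j}{n+1-j}+\sum_{j<l\le n}\frac{\E'y_l}{n+1-l}+\mathfrak r .
\end{equation}
Here and below $\mathfrak r$ stands for a nonnegative variable with negligible mean. It accounts for the event that one copy is not good, on which we use $e_n\lesssim1$.

Introduce the weights $W_k=n_0/(n_0+(n_1-k)_+)$ for $k\le n_2$. They equal $1$ on $[n_1,n_2]$, and satisfy
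\begin{equation}\label{eq:W}
W_{k+1}\le2W_k,\qquad \sum_kW_k^2\le Cn_0,\qquad \sum_{n=l}^{n_2}\frac{W_n}{n+1-l}\lesssim W_l .
\end{equation}
The last bound is clear if $n_1-l\le n_0$. Otherwise, use $W_n\le2W_l$ when $n-l\le(n_1-l)/2$, and $\sum_nW_n\lesssim n_0$ for the other terms. It implies that $N^{-1}\sum_{n\ge l}W_n\lesssim W_l$.

Let $S=\sum_{j<k\le n_2}W_k\E'y_k$ and $S'=\sum_{j\le n<n_2}W_n\E'e_n$, which are finite. Summing \eqref{eq:rec1} and \eqref{eq:rec2} against the weights yields
\[
S\lesssim\eps(S'+W_jZ_j),\qquad S'\lesssim W_jZ_j+S+\mathfrak r .
\]
For $A$ large, the term $S$ on the right is absorbed, and $S\lesssim\eps W_jZ_j+\mathfrak r$. By \eqref{eq:y}, $\E'|F-\tilde F|\lesssim cS$. Averaging over $\tilde\xi_j$, we conclude that
\[
|\mu_j|\le\beta_j+\mathfrak r,\qquad\text{where }\ \beta_j=L^C\eps c\,W_j\,\omega(\xi_j).
\]

\noindent{\bf Step 4: Concentration.} Truncate $\mu_j$ at $\pm\beta_j$ and recentre it conditionally on $\F_{j-1}$. By Markov's inequality, this changes $F$ by a negligible amount outside a negligible event. The new martingale has increments $\lesssim\eps\delta\le\eps c^{3/4}\sqrt{n_0}$. By \eqref{eq:omega} and \eqref{eq:W}, the sum of its conditional variances is $\lesssim\eps^2c^2\delta^{-1}n_0=\eps^2c^{3/2}n_0$. Freedman's inequality \cite{Freedman} states that a martingale started at $0$, with increments bounded by $b$ and total conditional variance at most $v$, exceeds $x$ with probability at most $\exp(-x^2/(2v+2bx))$. It gives $|F|\lesssim\eps c^{3/4}\sqrt{n_0}$ outside a negligible event.
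\end{proof}

\subsection{Proof of Proposition \ref{pro:disc}}

The bound on the capacities is \eqref{eq:near}. For the rest it suffices to show that, outside a negligible event,
\[
|\varphi_{0,n}(w)-w-i\Lambda_n|\le1/L\qquad\text{for all }n\le N\text{ and }\im w\ge\sigma .
\]
Indeed, the tip of particle $k$ corresponds to $n=k-1$ and $w=\varphi_k(\theta_k)$.

Let $z_k=\varphi_{k,n}(w)$ and $\Psi(\zeta)=\cot(\zeta/2)+i$. Then
\[
z_{k-1}-z_k-ic_k=-\int_0^{c_k}\Psi(\phi_s(z_k-\theta_k))\,ds .
\]
The function $\Psi$ has mean zero on horizontal circles. At height $y$, it satisfies $|\Psi(\zeta)|\le Ce^{-y}/\|\zeta\|$ and $|\Psi'(\zeta)|\le C/y^2$.

By Lemma \ref{lem:orbit}$(a)$, the indices with $n-k\le c^{-9/10}$ contribute $\lesssim c^{1/10}$. Those with $\im z_k\ge L^2$ have a negligible contribution. By Lemma \ref{lem:orbit}$(b)$, there remain $\lesssim1/c$ indices, at heights $\gtrsim c^{1/10}$. Cut them into blocks; an incomplete block contributes $\lesssim\delta$. In each block, replace $\phi_s(z_k-\theta_k)$ by $z-\theta_k$, where $z$ is a nearby point of a fixed $\delta$-net. The total error is $\lesssim\delta c^{-1/5}$.

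For a fixed $z$, the variable $c_k\Psi(z-\theta_k)$ has modulus $\lesssim c^{9/10}$. By \eqref{eq:near}, its conditional mean has modulus $\lesssim\eps c$. Azuma's inequality and a union bound over the net and the blocks show that all block sums are $\lesssim c\ell(\eps+c^{3/20})$, outside a negligible event. The total is $\lesssim\eps+c^{1/10}$, which is less than $1/L$ for $A$ large. \hfill$\Box$

\section{Convergence of the tree}\label{sec:conv}

In this section $\lambda=\lambda(c)\in[c^{1/3},1]$ is a spatial scale, with either $\lambda=1$ or $\lambda\to0$. Tagged paths are linearly interpolated in the clock $\tau$. To rescale them, we divide space by $\lambda$ and time by $\lambda^2$.

\subsection{Convergence of paths to coalescing Brownian motions}

\begin{pro}\label{pro:fdd}
Consider finitely many tagged paths, up to a time $n\le N$ with $\lambda^{-2}\tau_n\to T<\infty$. Suppose that their rescaled starting times and relative starting positions converge. Then the rescaled paths converge in distribution to coalescing standard Brownian motions, on $\T$ if $\lambda=1$ and on $\R$ if $\lambda\to0$. Groups of paths whose rescaled distance tends to infinity become independent.
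\end{pro}

\begin{proof}
By Proposition \ref{pro:drift}, each path differs from the martingale $X_0+\sum(\rho_k-v_k)$ by $o(\lambda)$, uniformly and with high probability. The jumps are at most $C\delta=o(\lambda)$. As $s\to0$, we have $s^{-1/2}|\chi_s(\sqrt s\,y)|\to\sqrt{y^2+4}-|y|$, and the square of this limit has integral $32/3$ over $\R$. By dominated convergence and \eqref{eq:near}, and by \eqref{eq:omega} for two paths $X$ and $X'$,
\begin{equation}\label{eq:var}
\E(\rho_k^2\mid\F_{k-1})=(1+o(1))(\tau_k-\tau_{k-1}),\qquad
\E(|\rho_k\rho'_k|\mid\F_{k-1})\lesssim c^2\,\omega(X_{k-1}-X'_{k-1}).
\end{equation}
Also $v_k^2=o(\tau_k-\tau_{k-1})$. There is $d_0$, with $\delta\le d_0\lesssim\delta$, such that the second quantity in \eqref{eq:var} is $o(\tau_k-\tau_{k-1})$ whenever the two paths are at distance at least $d_0/2$.

We conclude as in \cite{NT}. By the martingale invariance principle, the paths are tight and every limit is a family of Brownian motions in a common filtration. Their covariations are constant while the paths are apart. The flow preserves the order of the lifts, so the gap between two lifts is a continuous martingale of constant sign. It stays at $0$ once it gets there. L\'evy's theorem then identifies the limit.
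\end{proof}

\subsection{Coalescence time estimate}

An arc $J$ taken at time $m$ is \emph{hit} by particle $k>m$ if $Y_k(m)\in J$. It is \emph{hit after $n$} if this happens for some $k\in(n,N]$. The steps of $\Gamma$ are the right-continuous inverses of the maps $\varphi_k^*$. So $(x,x']$ is hit by particle $k$ exactly when $\theta_k\in(\Gamma_{m,k-1}(x),\Gamma_{m,k-1}(x')]$.

\begin{pro}\label{pro:coal}
There is a constant $C_1$ such that the following holds outside a negligible event. For all $m<n\le N$ with $t:=(\tau_n-\tau_m)\wedge1\ge L^{C_1}c$, all $d\ge\delta$, and every $\F_m$-measurable arc $J$ of length at most $d$ taken at time $m$,
\[
\P(J\text{ is hit after }n\mid\F_m)\le C\big(d/\sqrt t\big)^{1/2}+1/L .
\]
\end{pro}

\begin{proof}
Enlarge $J$ to an arc of length between $\delta/2$ and $3d$, with endpoints on a fixed grid of mesh between $\delta/2$ and $\delta$. Let $\Omega$ be the event that the sequence is good and that Proposition \ref{pro:drift} holds for all starting times and all grid points. The complement of $\Omega$ is negligible. It produces below errors of at most $c^{-C}\P(\Omega^c\mid\F_m)$ in total. By Markov's inequality these are negligible outside a negligible event, and we omit them.

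Let $G_k$ be the gap between the tagged paths from the two endpoints. Put $r=\sqrt t/2$ and $d_-=1/(2Lt_0)$, so that $\delta\lesssim d_-\le\delta$. We may assume that $G_m<r$.

\smallskip\noindent{\bf Step 1: A sequence of stopping times.} Let $k_0=m$. Given $k_i$, write $G=G_{k_i}$. If $G\le d_0$, let $k_{i+1}=k_i+1$. Otherwise let $k_{i+1}$ be the first $k>k_i$ such that $|G_k-G|\ge G/2$ or $\tau_k-\tau_{k_i}\ge G^2$. Stop as soon as $G_{k_i}\notin(d_-,r)$ or $\tau_{k_i}-\tau_m\ge t/2$. This happens no later than $n$.

Write $G'=G_{k_{i+1}}$. We claim that, before stopping,
\begin{equation}\label{eq:super}
\E\big(\sqrt{G'}+\kappa r^{-3/2}(\tau_{k_{i+1}}-\tau_{k_i})\mid\F_{k_i}\big)\le\sqrt G .
\end{equation}
The proof uses the identity
\begin{equation}\label{eq:sqrt}
\sqrt{G'}-\sqrt G=\frac{G'-G}{2\sqrt G}-\frac{(\sqrt{G'}-\sqrt G)^2}{2\sqrt G}.
\end{equation}

\noindent{\bf Step 2: Small gaps.} Suppose that $d_-<G\le d_0$. By \eqref{eq:vtriv}, the first fraction in \eqref{eq:sqrt} has conditional mean $\lesssim\eps\delta^{3/2}$. With probability $\gtrsim\delta$ the next angle falls in the gap, and then $G'-G\gtrsim\delta$. So the second fraction has mean $\gtrsim\delta^{3/2}$, and it dominates for $A$ large. The clock advances by at most $C\delta^3$. This gives \eqref{eq:super} if $C_1$ is large enough.

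\smallskip\noindent{\bf Step 3: Large gaps.} Suppose that $d_0<G<r$. Write $G'-G=M+V$, where $M$ is the martingale part. By Proposition \ref{pro:drift}, $|V|\le G/L$. Let $q$ be the conditional probability that $|G'-G|\ge G/2$. Then $(G'-G)^2$ has mean at least $qG^2/4$. By \eqref{eq:var}, the mean of $M^2$ is at least the mean advance of the clock, hence at least $(1-q)G^2$. So $(G'-G)^2$ has mean at least $\kappa G^2$, whatever the value of $q$. Since $G'\le2G$, the mean of \eqref{eq:sqrt} is at most $-\kappa\sqrt G$. The clock advances by at most $2G^2\le2r^{3/2}\sqrt G$, and \eqref{eq:super} follows.

\smallskip\noindent{\bf Step 4: Conclusion.} Apply optional stopping to \eqref{eq:super}. The probability of stopping with a gap at least $r$ is at most $\sqrt{G_m/r}$. The probability of using up the time $t/2$ is at most $C\sqrt{G_m}\,r^{3/2}/t\le C\sqrt{G_m/r}$.

In the remaining case the gap is at most $d_-$ at a stopping time not later than $n$. As long as it is not hit, it does not increase. After $t_0$ more steps it is then at most $\sigma$, by Lemma \ref{lem:orbit}$(c)$. The densities of the angles are at most $1$, so the probability of a later hit is at most $t_0d_-+N\sigma<1/L$.
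\end{proof}

\begin{cor}\label{cor:hit}
In Proposition \ref{pro:fdd}, consider the arc between two paths with a common starting time, and let $n'\le n$ satisfy $\lambda^{-2}\tau_{n'}\to t$. In any joint limit, a.s.\ the arc is not hit after $n'$ if the limiting arc collapses before $t$. If $n'\le N/2$, it is hit after $n'$ if the limiting arc has not collapsed by time $t$.
\end{cor}

\begin{proof}
For the first claim, apply Proposition \ref{pro:coal} at the rational rescaled times smaller than $t$, on the event that the rescaled gap is small. For the second, the gap at time $n'$ is much larger than $R$. By Lemma \ref{lem:orbit}$(a)$ and (G2), it is hit during the next block.
\end{proof}

\subsection{Proof of Theorem \ref{theo:web}}

We adapt the wedge argument of \cite{SunSwart,SSS}. Take $\lambda=1$. Let $\mathcal D$ be the set of points of $\T\times[0,T)$ with angle in $2\pi\mathbb Q$ and rational time. We use Proposition \ref{pro:fdd}, Corollary \ref{cor:hit} and Skorokhod's representation theorem. Along a subsequence of any given sequence $c\to0$, we may assume that a.s.:
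\begin{itemize}
\item the sequences are eventually good;
\item the tagged paths from $\mathcal D$ converge uniformly to the corresponding paths of a CBW $\Wu$;
\item if an arc with endpoints in $\mathcal D$ collapses before a rational time $t<T$, then for $c$ small it is not hit after the clock time $t$.
\end{itemize}

\noindent{\bf Step 1: Equicontinuity.} Fix $d\in2\pi\mathbb Q$, $d>0$. For some small rational $h$, all the Brownian paths from $d\Z\times h\mathbb N$ move by less than $d/2$ during a time $2h$. The same then holds for the tagged paths when $c$ is small. Ancestral lines do not cross tagged paths, so they oscillate by at most $2d$ on time intervals of length $h$. Hence every sequence of ancestral lines, with $c\to0$, has a convergent subsequence.

\smallskip\noindent{\bf Step 2: Every limit is a dual path.} Let $\mathsf p:[0,t]\to\T$ be such a limit. The case $t=0$ is trivial, so let $s<t'<t$ be rational. We claim that $\mathsf p(s)\in\Xi(s,t')$. Otherwise, since $\Xi(s,t')$ is finite, $\mathsf p(s)$ is interior to an arc with endpoints in $\mathcal D$ that avoids this set. By \eqref{eq:dualW} the arc collapses by time $t'$. But it is hit by particles whose clock times tend to $t$, which is a contradiction.

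The same holds at every rational time below $s$. By continuity, the graph of $\mathsf p$ over $[0,s]$ lies in the union of the finitely many dual paths that come from time $t'$. These paths merge but never split, so $\mathsf p$ follows one of them. Letting $s\uparrow t$, we get $\mathsf p\in\Wd_{[0,T]}$, because this set is closed.

\smallskip\noindent{\bf Step 3: Every dual path is a limit.} Let $(x,t)\in\mathcal D$. By (G2) there are particles $k$ with $(\theta_k,\tau_k)\to(x,t)$. By Steps 1 and 2, their ancestral lines converge to the unique dual path from $(x,t)$. Such paths are dense in the compact set $\Wd_{[0,T]}$. The three steps together give $\mathcal T_n\to\Wd_{[0,T]}$ in the Hausdorff distance. \hfill$\Box$

\subsection{Proof of Theorem \ref{theo:count}}\label{sec:count}

Theorem \ref{theo:web} is not sufficient here, since several branches could have the same limit.

\smallskip\noindent{\bf Step 1: Coming down from infinity.} For $k\ge t_0$, call a branch \emph{active} at time $k$ if it received a particle in $(k-t_0,k]$. Let $\mathsf A_k$ be the number of active branches. By Lemma \ref{lem:orbit}$(c)$, outside a negligible event, every particle $k\in(t_0,N]$ has a parent with index at least $k-t_0$. On this event no new branch appears after time $t_0$, and an inactive branch never grows again. We claim that
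\begin{equation}\label{eq:cdi}
\E\,\mathsf A_k\le C/\sqrt{\tau_k\wedge1}\qquad\text{when }\tau_k\ge c^{3/4}.
\end{equation}

We use the classical pigeonhole argument for coalescing systems. At time $k$ each branch occupies an arc of $\T$, namely the preimage of its root under $\varphi_1^*\circ\dots\circ\varphi^*_k$. These arcs are disjoint, and a later particle belongs to the branch exactly when it hits the arc. At most $2\pi/d$ arcs are longer than $d$.

Let $K$ be a large absolute constant, and let $k'$ be the first index with $\tau_{k'-t_0}-\tau_k\ge Kd^2$. There is $d_1\lesssim\delta$ such that, for $d_1\le d\le K^{-1/2}$, we have $\tau_{k'}-\tau_k\le2Kd^2$ and, by Proposition \ref{pro:coal},
\[
\E\,\mathsf A_{k'}\le2\pi/d+\tfrac18\,\E\,\mathsf A_k+\nn .
\]
Start from $\mathsf A_{t_0}\le t_0$ and apply this with $d=d_1,2d_1,4d_1,\dots$ At a clock time at most $Cd^2$, the mean is at most $C/d+(d_1/d)^3t_0$. The second term is $\lesssim c/d^3$, so it is less than $1/d$ for $d\ge\kappa c^{3/8}$. Since $\mathsf A_k$ is non-increasing outside a negligible event, \eqref{eq:cdi} follows.

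\smallskip\noindent{\bf Step 2: Lower bound.} By passing to subsequences, we may assume that $\tau_n$ has a limit in $[0,\infty]$. If $\tau_n\to T\in(0,\infty)$, take $\lambda=1$. If $\tau_n\to0$, take $\lambda=\sqrt{\tau_n}$ and $T=1$. In both cases $\Theta(\tau_n)$ is of order $1/\lambda$. The infinite limit is treated at the end.

Let $\lambda^{-2}\tau_m\to s\in[0,T/2]$. At time $m$, partition $\T$ into equal arcs of length $(1+o(1))d\lambda$, where $2\pi/d$ is a power of $2$. Let $Q(m,d)$ be the number of these arcs that are hit after $n$. By Corollary \ref{cor:hit}, the probability that a given arc is counted tends to the probability that the limiting arc has not collapsed by time $T$. On the line, this is equivalent to $d/\sqrt{\pi(T-s)}$ as $d\to0$. With \eqref{eq:theta}, we get
\begin{equation}\label{eq:Q}
\lim_{d\to0}\lim_{c\to0}\frac{\E\,Q(m,d)}{\Theta(\tau_n)}=
\begin{cases}\Theta(T-s)/\Theta(T)&\text{if }\lambda=1,\\(1-s)^{-1/2}&\text{if }\lambda\to0.\end{cases}
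\end{equation}
Different roots belong to different branches, so $B_n\ge Q(0,d)$. Hence $\liminf\E B_n/\Theta(\tau_n)\ge1$.

\smallskip\noindent{\bf Step 3: Upper bound.} Take $s>0$. Outside a negligible event, a branch counted by $B_n$ is active at time $m$, and its arc contains a point $Y_k(m)$ with $k>n$. If this point is farther than $2d\lambda$ from the ends of the arc, then the cell of the partition that contains it is included in the arc. Different branches of this kind give different cells. So $B_n-Q(m,d)$ is at most the number of ends of active arcs whose $2d\lambda$-neighbourhood is hit after $n$.

These ends are $\F_m$-measurable. By Proposition \ref{pro:coal} and \eqref{eq:cdi},
\[
\E B_n\le\E\,Q(m,d)+\frac{C(s,T)}{\lambda}\Big(\sqrt d+\frac1L\Big)+\nn .
\]
Let $c\to0$, then $d\to0$, then $s\to0$. By \eqref{eq:Q}, we obtain $\E B_n\sim\Theta(\tau_n)$.

\smallskip\noindent{\bf Step 4: Convergence in distribution.} By Steps 2 and 3, the nonnegative variable $(B_n-Q(0,d))/\Theta(\tau_n)$ has a mean that tends to $0$ as $c\to0$ and then $d\to0$. It remains to study $Q(0,d)$.

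If $\lambda=1$, then $Q(0,d)$ converges in distribution to the number of cells that meet $\Xi(0,T)$, by Corollary \ref{cor:hit} and \eqref{eq:dualW}. This number increases to $\#\Xi(0,T)$ as $d\to0$.

If $\lambda\to0$, the indicators of two cells at distance much larger than $\lambda$ are asymptotically independent, by Proposition \ref{pro:fdd} and Corollary \ref{cor:hit}. So $Q(0,d)/\E\,Q(0,d)\to1$ in $L^2$.

Finally, suppose that $\tau_n\to\infty$. For any $T$, choose $n'$ with $\tau_{n'}\to T$. Then $1\le B_n\le B_{n'}$ for $c$ small, and $\E B_{n'}\to\Theta(T)$. Since $\Theta(T)\to1$ as $T\to\infty$, we get $\E B_n\to1$. Items $(i)$--$(iii)$ follow from the asymptotics of $\tau_{\lfloor N/2\rfloor}$ and from \eqref{eq:theta}. \hfill$\Box$

\begin{rem}[Limits of the method]\label{rem:end}
The kernel $1/(n+1-l)$ of Proposition \ref{pro:stab} and the weight $\omega$ both have logarithmically divergent mass, and the singularities of $\Phi_n'$ cost further logarithms. This is the reason for \eqref{eq:H}. The case of a fixed $\alpha>0$, where $(iii)$ suggests a number of branches of order $c^{-1/4}$, would require cancellations that we do not use. For a similar reason we stop at time $N$. For fixed $c$ and $\alpha>0$, the reference capacities $c_k^*$ tend to $0$, and \eqref{eq:H} eventually fails at the current particle size. We therefore do not prove that the branches counted by $B$ are exactly the infinite branches of the cluster.
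\end{rem}

\end{document}
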